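\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\newcommand{\eps}{\varepsilon}

\title{Geometric Spanners with Nearly Instance-Optimal Crossings}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Sparsification and spanners}
\keywords{spanners, crossings, approximation algorithms, gap-planar graphs}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ points in general position in the plane admit a $(1+\eps)$-spanner with at most $k$ crossings per edge. We compute, in polynomial time, a spanner of stretch $1+O(\eps\log^4(n/\eps))$ in which every crossing can be charged to one of its two edges so that no edge is charged more than $4k$ times. Previous bounds on the crossings of $(1+\eps)$-spanners are worst-case bounds, polynomial in $1/\eps$, even for inputs that need no crossings at all. For $k=0$ our spanner is noncrossing. Consequently, if the minimum dilation triangulation has stretch $1+\eps^*$, we approximate $\eps^*$ within a factor of $O(\log^4(n/\eps^*))$.
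\end{abstract}

\section{Introduction}

Let $S$ be a set of $n\ge3$ points in the plane, no three of them collinear. A straight-line graph on $S$ is a \emph{$t$-spanner} if it connects any two points $a,b\in S$ by a path of length at most $t\,|ab|$. The smallest such $t$ is its \emph{stretch}. The Delaunay triangulation is a noncrossing spanner of stretch below $1.998$~\cite{Xia}, a bound recently lowered to $1.5949$~\cite{MCD}. On the other hand, some point sets require crossings for every stretch below $1.44$~\cite{FKP}.

For stretch $1+\eps$, crossings have so far been studied in the worst case. Eppstein and Khodabandeh~\cite{EK} showed that an edge of the greedy spanner crosses only $\eps^{-O(1)}$ longer edges, and derived small separators from this. Bhore et al.~\cite{BKM} eliminate all crossings with $O(n/\eps^{3/2})$ Steiner points. Luu and T\'oth~\cite{LT} constructed $(1+\eps)$-spanners with $O(\eps^{-3}\log\frac1\eps)$ crossings per edge, and point sets that force an edge with $\Omega(\eps^{-5/2})$ crossings.

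These bounds say little about a given input, which may need far fewer crossings. Luu and T\'oth~\cite[Section~6]{LT} therefore asked for approximation algorithms, for the total number of crossings or for the number of crossings per edge. The case of zero crossings is the minimum dilation triangulation problem~\cite{EppSurvey,BS,FKP}. We give a bicriteria algorithm for the number of crossings per edge, where the crossings of the output are counted in an amortized sense.

\subsection{Our Results}

A straight-line graph is \emph{$k$-planar} if each edge has at most $k$ crossings. It is \emph{$k$-gap-planar}~\cite{Gap} if each crossing can be charged to one of its two edges so that each edge is charged at most $k$ times. In that case, any $m$ edges determine at most $km$ crossings, and the treewidth is $O((k+1)^{3/4}\sqrt n)$~\cite{EG,Wood}. The bound in~\cite{EK} is of this type. Logarithms have base 2, and running times count evaluations of elementary real functions.

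\begin{theorem}\label{thm:main}
There are a constant $c_0>0$ and a deterministic polynomial-time algorithm with the following property. Given $S$, an integer $k\ge0$, and $\eps\in(0,1)$ with $\eps\log^4(n/\eps)\le c_0$, it either correctly reports that $S$ has no $k$-planar $(1+\eps)$-spanner, or returns a graph $H$ on $S$ such that
\begin{enumerate}[(i)]
\item $H$ has stretch $1+O(\eps\log^4(n/\eps))$;
\item $H$ is $4k$-gap-planar;
\item for every $(1+\eps)$-spanner $G$ for $S$, we have $|E(H)|\le|E(G)|$, and the total length of $H$ is at most $1+O(\log^{-2}n)$ times that of $G$.
\end{enumerate}
\end{theorem}

The optimal $k$ need not be known, since we can try $k=0,1,\ldots$ in turn. If $\eps\log^4(n/\eps)>c_0$, then the Delaunay triangulation satisfies (i) and (ii). As (ii) has no additive term, the theorem also applies to noncrossing spanners.

\begin{corollary}\label{cor:mdt}
Let $1+\eps^*>1$ be the minimum stretch of a triangulation of $S$. A triangulation of stretch $1+O(\eps^*\log^4(n/\eps^*))$ can be computed in time polynomial in $n$ and $\log(1/\eps^*)$.
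\end{corollary}

To our knowledge, no guarantee of either kind was known. The classical constructions miss both by factors polynomial in $1/\eps$ (\Cref{sec:LB}). \Cref{thm:main} does not approximate the total number of crossings. Also, for $k\ge1$, it allows an edge of $H$ to have many crossings that are charged to other edges.

\subsection{Instance Optimality}

Le, Solomon, Than, T\'oth, and Zhang~\cite{LSTTZ} initiated the study of bicriteria instance-optimal Euclidean spanners. In the plane, they approximate the size and weight of the best $(1+\eps)$-spanner within constant factors, at stretch $1+\eps\,2^{O(\log^*(1/\eps))}$. We use their idea of serving many point pairs by one edge that lies well between the two points of each pair. Part (iii) of \Cref{thm:main} is a by-product, with a better ratio but larger stretch than in~\cite{LSTTZ}.

Size and weight barely change when an edge is replaced by a nearby edge, but the number of crossings can change drastically. For example, a star from one point to $q$ points along a line has no crossings. If every other edge starts instead at an arbitrarily close second point, there can be $\Theta(q^2)$ crossings. So it does not suffice to locate the edges of an optimal spanner approximately. The endpoints must be chosen consistently.

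\subsection{Technical Highlights}

The construction (\Cref{sec:spanner}) has three stages.

First, we restrict attention to segments surrounded by an empty lens, which we call \emph{demands}. Empty regions also control the crossings in~\cite{LT}. Here we need them for the unknown optimal spanner as well, and we show that it can be given empty lenses without losing $k$-planarity (\Cref{lem:split}).

Second, we place a small \emph{box} near each end of a demand, so that every $(1+\eps)$-spanner has an edge between the two boxes. We keep a subfamily of the demands that serves all the others, and in which no two members overlap at both ends. The graph $H$ will have one edge for each kept demand.

Third, we choose the endpoints. We repeatedly discard a point if using it would force more than $k$ crossings, whichever surviving points the other edges use. This is a form of constraint propagation~\cite{Mac}, and it never discards the choice made by the optimum. The survivors need not be compatible with one another, so we do not simply pick one of them. Instead, we take the strip spanned by the survivors at one end, and choose the point of $S$ in it that is closest to the other end, even if that point was discarded. The key fact (\Cref{lem:key}) is that whenever two chosen edges cross, a survivor on the boundary of a strip of one of them forces a crossing with the other. An edge has two strips, hence four boundary survivors, and this yields the bound $4k$.

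\section{Lower Bounds for Classical Constructions}\label{sec:LB}

Two short examples show that neither cone-based spanners (see~\cite{NS}) nor the Delaunay triangulation adapt to the input.

\begin{proposition}
For $0<\eps\le1$ and $0<\theta\le\sqrt\eps/16$, there is a point set with a noncrossing $(1+\eps)$-spanner whose $\Theta$-graph and Yao-graph with cones of aperture $\theta$ are $k$-gap-planar only for $k=\Omega(\eps/\theta^2)$.
\end{proposition}
\begin{proof}
Place $n=\lfloor\sqrt\eps/(4\theta)\rfloor$ equally spaced points on a circular arc of central angle $\sqrt\eps$. The path along the arc is a $(1+\eps)$-spanner. Any two points subtend an angle greater than $\theta$ at any third point, so both cone graphs are complete. They have $\binom n2$ edges and $\binom n4$ crossings.
\end{proof}

\begin{proposition}
For every sufficiently small $\eps>0$, there are four points with a noncrossing $(1+\eps)$-spanner whose Delaunay triangulation has stretch $1+\Omega(\sqrt\eps)$.
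\end{proposition}
\begin{proof}
Let $\theta=\eps^{1/4}$, and place $a,b,c,d$ on the unit circle at angles $-\theta^3,0,\theta,2\theta$. With the diagonal $bd$, the path $abc$ gives stretch $1+(\frac18+o(1))\theta^4$. With the diagonal $ac$, the paths $bcd$ and $bad$ both have length $(1+\Omega(\theta^2))|bd|$. Moving $a$ slightly into the disk makes $ac$ the Delaunay diagonal.
\end{proof}

\section{Spanner Construction}\label{sec:spanner}

\subsection{Empty Lenses}

For $0<\beta\le1$, a segment $ab$ spanned by $S$ is \emph{$\beta$-empty} if no other point $p\in S$ satisfies $\angle apb\ge\pi-\beta$. These are the edges of the $(\sin\beta)$-skeleton~\cite{KR}, whose stretch is $O(n^{O(\beta^2)})$ by a result of Eppstein~\cite{EppBeta}. We need a version of this bound that keeps track of crossings.

\begin{lemma}\label{lem:split}
If $S$ has a $k$-planar $t$-spanner, then it has a $k$-planar $(t\,n^{\beta^2})$-spanner whose edges are all $\beta$-empty. In particular, the $\beta$-empty segments form an $n^{\beta^2}$-spanner.
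\end{lemma}
\begin{proof}
While some edge is not $\beta$-empty, choose an edge $ab$ and a point $p$ that maximize $\angle apb$. Delete $ab$, and add $ap$ and $pb$ if they are absent. The new edges are shorter than $ab$, so the process terminates.

By maximality, the triangle $apb$ has no point of $S$ in its interior. Suppose an edge $cd$ crosses $ap$. If it also crossed $pb$ or ended at $b$, we would have $\angle cpd>\angle apb$. So it crosses $ab$ and does not cross $pb$. The symmetric statement holds for edges that cross $pb$. Hence every step preserves $k$-planarity.

Put $\gamma=\beta^2$. After scaling and relabeling, $|pb|=1$ and $|ap|=r\le1$. Then $|ab|\ge1+r(1-\gamma/2)$, and Bernoulli's inequality gives
\[
|ab|^{1+\gamma}\ge1+r(1+\gamma)(1-\gamma/2)\ge1+r\ge|pb|^{1+\gamma}+|ap|^{1+\gamma}.
\]
So for every original edge $ab$, the final graph has a simple $ab$-path whose edges $e$ satisfy $\sum|e|^{1+\gamma}\le|ab|^{1+\gamma}$. By H\"older's inequality, its length is at most $n^\gamma|ab|$. For the last claim, start from the complete graph.
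\end{proof}

\subsection{Windows and Boxes}

\subparagraph{Parameters.}
Let
\[
\lambda=\log\frac n\eps,\quad
\varphi=\frac{\sqrt{\eps/\lambda}}{300},\quad
\Lambda=C_1\lambda,\quad
\eta=\frac{c_2}{\lambda^2},\quad
\delta=20\sqrt{\eta\Lambda\eps},\quad
\psi=12\sqrt{\Lambda\eps/\eta}.
\]
The constants are fixed in the following order: the absolute constants $2\le K\le K'$ from the proof of \Cref{lem:twins}, then a large $C_1$, then a small $c_2$, and finally a small $c_0$. By the choice of $c_2$, the quantities $\delta/\varphi$, $\eta$, and $\eta\Lambda$ are smaller than any prescribed constant. By the choice of $c_0$, so are $\varphi$, $\eps/\eta$, and $\psi^2\log n$. In \Cref{sec:spanner,sec:crossing}, the constants hidden by $O(\cdot)$ do not depend on $C_1,c_2,c_0$.

\subparagraph{Demands and Windows.}
A \emph{demand} is a $\psi$-empty segment $oo'$. Let $L=|oo'|$ and $\tau=8\eps L$. The demand has two \emph{ends}, $E$ at $o$ and $E'$ at $o'$. Every notion defined for $E$ is defined symmetrically for $E'$.

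The \emph{direction} of $E$ is the unit vector $u$ from $o$ towards $o'$. We use Cartesian coordinates $(s,h)$ with origin $o$ and first axis $u$. The \emph{excess} of a vector $v$ is $\chi(v)=|v|-s(v)$. It is nonnegative and subadditive. Since $h(v)^2=\chi(v)(|v|+s(v))$, we have
\begin{equation}\label{eq:chi}
h(v)^2\le2|v|\,\chi(v),\qquad\text{and}\qquad\chi(v)\le\frac{h(v)^2}{2s(v)}\quad\text{if }s(v)>0.
\end{equation}
Let $S_E=\{p\in S:s(p)\le L/2\}$. For $p\in S_E\setminus\{o\}$, the angles of the triangle $opo'$ at $o$ and $o'$ sum to more than $\psi$, and the first is at least the second. So $\chi(p-o)\ge|op|(1-\cos\frac\psi2)\ge|op|\,\psi^2/9$, that is,
\begin{equation}\label{eq:near}
|op|\le\eta L\cdot\frac{\chi(p-o)}{2\Lambda\tau}\qquad\text{for all }p\in S_E.
\end{equation}
The \emph{window} of $E$ is $W_E=\{p\in S_E:\chi(p-o)\le\Lambda\tau\}$. By \eqref{eq:chi} and \eqref{eq:near},
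\begin{equation}\label{eq:window}
|op|\le\eta L\quad\text{and}\quad|h(p)|\le\delta L/5\qquad\text{for all }p\in W_E.
\end{equation}
Hence a vector from $W_E$ to $W_{E'}$ has length $(1\pm2\eta)L$, makes an angle of at most $\delta$ with $u$, and has excess at most $\delta^2L$. Note that $\delta^2L=50\eta\Lambda\tau$ is an arbitrarily small fraction of $\tau$.

\subparagraph{Boxes.}
For $z\in W_E$, define its \emph{reach} and its \emph{size} by
\[
R(z)=\max\Big\{\tau,\ \max_{p\in S_E}|zp|\,2^{-\chi(p-z)/\tau}\Big\}
\qquad\text{and}\qquad m(z)=\sqrt{R(z)/\tau}\ge1.
\]
The reach measures how far a nearly straight path from $z$ can advance within $S_E$. The exponential weight makes it stable under small changes of $u$. Define
\[
N(v)=\max\big\{\sqrt{|s(v)|/\tau},\ |h(v)|/\tau\big\}
\qquad\text{and}\qquad B(z,t)=\{p\in S:N(p-z)\le t\}.
\]
The function $N$ is symmetric and subadditive.

\begin{lemma}\label{lem:reach}
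Let $z\in W_E$.
\begin{enumerate}[(a)]
\item We have $R(z)\le2\eta L$. If $R(z)$ is attained by a point $p$, then $\chi(p-z)\le\Lambda\tau$ and $|op|\le\eta L$.
\item If $p\in S_E$ and $\chi(p-z)\le\tau$, then $|zp|\le2m(z)^2\tau$ and $p\in B(z,2m(z))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $p$ attains $R(z)$, and let $t=\chi(p-z)/\tau$. By \eqref{eq:near}, we have $\tau2^t\le|zp|\le|oz|+|op|\le\eta L(1+t)$. So $2^t\le(1+t)/\eps$, which gives $t\le\Lambda$. Then $\chi(p-o)\le2\Lambda\tau$, so $|op|\le\eta L$ by \eqref{eq:near}. Together with $\tau\le\eta L$, this proves (a). In (b), the definition of the reach gives $|zp|\le2R(z)$, and \eqref{eq:chi} then gives $|h(p-z)|\le2m(z)\tau$.
\end{proof}

Next we find a point that lies deep inside the window and has locally near-minimal size.

\begin{lemma}\label{lem:base}
In polynomial time we can find a point $z\in W_E$ such that
\begin{enumerate}[(a)]
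\item $B(z,K'm(z))\subseteq W_E$; and
\item $m(p)>m(z)/2$ for all $p\in B(z,Km(z))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\kappa=1/(24K'^2)$. Let $z_1\in S_E$ maximize $(|op|+\tau)\,2^{-\kappa\chi(p-o)/\tau}$, and let $v=z_1-o$. Comparing with $p=o$ and using \eqref{eq:near}, we get $2^{\kappa\chi(v)/\tau}\le1+|v|/\tau\le1+\chi(v)/(\eps\tau)$. Hence $\chi(v)=O(\lambda\tau)$, and $z_1\in W_E$.

Let $p\in S_E$ and $t=\chi(p-z_1)/\tau$. The choice of $z_1$ and subadditivity give $|op|+\tau\le2^{\kappa t}(|v|+\tau)$. Therefore
\[
|z_1p|=s(p)-s(v)+t\tau\le|op|-|v|+\chi(v)+t\tau\le(2^{\kappa t}-1)(|v|+\tau)+\chi(v)+t\tau.
\]
Since $2^{\kappa t}-1\le\kappa(2^t-1)$, it follows that $R(z_1)\le\kappa|v|+O(\lambda\tau)$.

We claim that $B(z_1,2K'm(z_1))\subseteq W_E$. Let $z_1+w$ be a point of this set. Then
\[
|w|\le6K'^2R(z_1)\le|v|/4+O(\lambda\tau)\qquad\text{and}\qquad h(w)^2\le4K'^2R(z_1)\,\tau.
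\]
In particular, the point is in $S_E$. If $|v|$ exceeds a suitable constant times $\lambda\tau$, then $s(v+w)\ge|v|/2$ and $h(v+w)^2=O(|v|\lambda\tau)$, so $\chi(v+w)=O(\lambda\tau)$ by \eqref{eq:chi}. Otherwise $\chi(v+w)\le2|v+w|=O(\lambda\tau)$. The claim follows for large $C_1$.

As long as some $z_{i+1}\in B(z_i,Km(z_i))$ has $m(z_{i+1})\le m(z_i)/2$, move to it. The sets $B(z_i,2K'm(z_i))$ are nested, because $N$ is subadditive and $K\le K'$. So the last point satisfies both (a) and (b).
\end{proof}

We call this point $z$ the \emph{base} of $E$, and we call $B_E=B(z,2m(z))\subseteq W_E$ the \emph{box} of $E$. Let $P_E=\{p\in S_E:\chi(p-z)\le\tau\}$. By \Cref{lem:reach}(b), we have $P_E\subseteq B_E$.

\begin{lemma}\label{lem:forced}
Every $(1+3\eps)$-spanner has an edge between $P_E$ and $P_{E'}$.
\end{lemma}
\begin{proof}
Take a shortest path between the bases $z$ and $z'$. The excesses of its edges sum to at most $3\eps|zz'|+\chi(z'-z)\le\tau$. So each of its vertices $p$ satisfies $\chi(p-z)\le\tau$ and $\chi(z'-p)\le\tau$. The second quantity is the excess of $p-z'$ with respect to $E'$. The last vertex in $S_E$ and its successor form the required edge.
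\end{proof}

\subsection{Pruning the Demands}

Let $e=oo'$ and $f=\tilde o\tilde o'$ be demands with ends $E,E'$ and $F,F'$, respectively. A tilde marks the quantities that belong to $F$. We say that $f$ \emph{covers} $e$ if $B_F\subseteq W_E$ and $B_{F'}\subseteq W_{E'}$ for some labeling of the ends. We call $e$ and $f$ \emph{twins} if, for some labeling,
\begin{itemize}
\item $|o\tilde o|\le L/10$ and $|o'\tilde o'|\le L/10$; and
\item the intervals spanned by $h(B_E)$ and $h(B_F)$ intersect, and so do the intervals spanned by $h(B_{E'})$ and $h(B_{F'})$.
\end{itemize}

\begin{lemma}\label{lem:twins}
Twins cover each other.
\end{lemma}
\begin{proof}
Let $\alpha$ be the angle between $u$ and $\tilde u$, which is acute. By \eqref{eq:window} and the second condition, $|h(\tilde o)|$ and $|h(\tilde o')|$ are at most $\delta(L+\tilde L)/5+\eta\tilde L\sin\alpha$. Since $\tilde L\sin\alpha=|h(\tilde o')-h(\tilde o)|$, we obtain $\alpha\le2\delta$.

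If $N(v)\le t$ with $1\le t\le1/\delta$, then $|v|\le2t^2\tau$. Rotating the axes through $\alpha$ changes each coordinate of $v$ by at most $4t\tau$, so $\tilde N(v)=O(t)$. The same holds with $N$ and $\tilde N$ exchanged. Let $z,\tilde z$ be the bases of $E,F$, let $m,\tilde m$ be their sizes, and let $M=\max\{m,\tilde m\}$. \Cref{lem:reach}(a) gives $\delta M\le10\eta\sqrt\Lambda$, so this comparison applies whenever $t=O(M)$.

\subparagraph{The bases are close.}
As the intervals intersect, $|h(\tilde z-z)|=O(M\tau)$. Let $D=|s(\tilde z-z)|$, and suppose that $D$ exceeds a large constant times $M^2\tau$. If $s(\tilde z)>s(z)$, then $\chi(\tilde z-z)\le\tau$ by \eqref{eq:chi}. Since $\tilde z\in S_E$, this contradicts \Cref{lem:reach}(b). Otherwise $\tilde s(z-\tilde z)\ge D/2$ and $|\tilde h(z-\tilde z)|=O(M\tau+\delta D)$. Then $\tilde\chi(z-\tilde z)=O(M^2\tau^2/D+\delta^2L)\le\tilde\tau$, which contradicts \Cref{lem:reach}(b) for $F$. Hence $D=O(M^2\tau)$, and there is an absolute constant $K$ such that
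\[
N(\tilde z-z)\le KM\qquad\text{and}\qquad\tilde N(z-\tilde z)\le KM.
\]
In particular, $|o\tilde o|=O(\eta L)$. The same holds at the other ends, so $\tilde\tau=(1\pm O(\eta))\tau$.

\subparagraph{The sizes are comparable.}
From here on the roles of $E$ and $F$ are symmetric, so assume $M=m$. By \Cref{lem:base}, we have $\tilde z\in W_E$ and $R(\tilde z)>R(z)/4$. We claim that $\tilde R(\tilde z)\ge R(\tilde z)/2$. This is clear if $R(\tilde z)=\tau$. Otherwise, let $p$ attain $R(\tilde z)$, and put $v=p-\tilde z$. By \Cref{lem:reach}(a) and \eqref{eq:chi}, we have $p\in S_F$, $|v|\le2\eta L$, $\chi(v)\le\Lambda\tau$, and $|h(v)|=O(\delta L)$. Thus
\[
\tilde\chi(v)-\chi(v)=\langle v,u-\tilde u\rangle\le\alpha|h(v)|+\alpha^2|v|=O(\delta^2L)=O(\eta\Lambda\tau).
\]
So $\tilde\chi(v)/\tilde\tau\le\chi(v)/\tau+O(\eta\Lambda)\le\chi(v)/\tau+1$, which proves the claim.

It follows that $m/3\le\tilde m\le m$. Consequently, $B_F\subseteq B(z,K'm)$ and $B_E\subseteq\tilde B(\tilde z,K'\tilde m)$ for an absolute constant $K'$. Now \Cref{lem:base}(a) yields $B_F\subseteq W_E$ and $B_E\subseteq W_F$. The same argument applies to $E'$ and $F'$.
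\end{proof}

Scan the demands in any order, and \emph{keep} a demand unless a previously kept demand covers it. Every demand is then covered by a kept demand, possibly itself. By \Cref{lem:twins}, no two kept demands are twins. If one segment joins the two boxes of $e$ and also the two boxes of $f$, then $e$ and $f$ are twins by \eqref{eq:window}. Therefore:

\begin{corollary}\label{cor:distinct}
A segment joins the two boxes of at most one kept demand.
\end{corollary}

\subsection{Choosing the Endpoints}

From now on, $E$ is an end of a kept demand $e$. A point $p\in W_E$ is \emph{clear} if there is no $q\in S\setminus\{p\}$ with $s(q)\le0.99L$ and $\angle(q-p,u)\le\varphi$. Initially, the \emph{candidates} of $E$ are the clear points of $P_E$.

\subparagraph{Propagation.}
A kept demand $f\ne e$ \emph{blocks} a candidate $p$ of $E$ if every segment from $p$ to a current candidate of $E'$ crosses every segment between current candidates of the two ends of $f$. As long as some candidate is blocked by more than $k$ demands, remove it from the candidates of its end. If some end has no candidates at any time, stop and report that there is no $k$-planar $(1+\eps)$-spanner.

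\begin{lemma}\label{lem:success}
If $S$ has a $k$-planar $(1+\eps)$-spanner, then every end retains a candidate.
\end{lemma}
\begin{proof}
Apply \Cref{lem:split} with $\beta=300\varphi$. Since $n^{\beta^2}\le2^\eps\le1+\eps$, we obtain a $k$-planar $(1+3\eps)$-spanner with $\beta$-empty edges. For each kept demand $e$, it has an edge $g_e=pp'$ between $P_E$ and $P_{E'}$ by \Cref{lem:forced}. These edges are distinct by \Cref{cor:distinct}.

Suppose a point $q$ witnesses that $p$ is not clear. Then $\angle qpp'\le1.1\varphi$, $|pq|<\min\{L,|pp'|\}$, and $|qp'|\ge0.009L$. The law of sines gives $\angle qp'p\le130\varphi$, contradicting the $\beta$-emptiness of $pp'$. So the endpoints of every $g_e$ are initially candidates.

While all these endpoints remain candidates, $f$ can block an endpoint of $g_e$ only if $g_f$ crosses $g_e$. There are at most $k$ such demands $f$, so none of these endpoints is ever removed.
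\end{proof}

\subparagraph{Hubs.}
After the propagation, let $p^-$ and $p^+$ be candidates of $E$ with minimum and maximum $h$-coordinate. We call them the \emph{extreme} candidates. They span the \emph{strip} $\Sigma_E=\{q:h(p^-)\le h(q)\le h(p^+)\}$. Fix any candidate $w$ of $E'$, called the \emph{anchor} of $E$. The \emph{hub} of $E$ is a point of $S_E\cap\Sigma_E$ closest to $w$.

For each kept demand, the graph $H$ contains the edge between its two hubs. This completes the construction, which clearly takes polynomial time.

\begin{lemma}\label{lem:hub}
The hub $a$ of $E$ lies in $B_E$ and is clear. Moreover, every $q\in S\cap\Sigma_E$ with $s(q)\le0.99L$ satisfies
\begin{equation}\label{eq:front}
s(q)-s(a)\le\delta\,|h(q)-h(a)|.
\end{equation}
\end{lemma}
\begin{proof}
Such a point $q$ lies in $S_E$. Indeed, otherwise $q\in S_{E'}$, and the excess of $q-o'$ with respect to $E'$ is at most $2\delta^2L\le\tau$ by \eqref{eq:chi}. Then $|o'q|\le\eta L$, which contradicts $s(q)\le0.99L$. By the choice of $a$,
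\[
0\le|qw|^2-|aw|^2=s(q-a)\,s(q+a-2w)+h(q-a)\,h(q+a-2w).
\]
Here $s(q+a-2w)\le-0.9L$ and $|h(q+a-2w)|\le0.8\delta L$, which proves \eqref{eq:front}.

Let $z$ be the base of $E$, and $m$ its size. Since $p^\pm\in B_E$, we have $|h(a-z)|\le2m\tau$. Since $p^+\in P_E$, we have $s(p^+-z)\ge-\tau/2$, so \eqref{eq:front} gives $s(a-z)\ge-\tau/2-4\delta m\tau\ge-m^2\tau$. If $s(a-z)>2m^2\tau$, then $\chi(a-z)\le\tau$ by \eqref{eq:chi}, contradicting \Cref{lem:reach}(b). Hence $a\in B_E$.

Suppose a point $q$ witnesses that $a$ is not clear, so $|h(q-a)|\le s(q-a)\tan\varphi$. By \eqref{eq:front}, $q\notin\Sigma_E$; say $h(q)>h(p^+)$. Applying \eqref{eq:front} to $p^+$, we get
\[
0<h(q-p^+)\le s(q-a)\tan\varphi-h(p^+-a)\le s(q-p^+)\tan\varphi.
\]
So $p^+$ is not clear, a contradiction.
\end{proof}

\section{Stretch Analysis}\label{sec:stretch}

The stretch and size of $H$ depend only on the fact that each hub lies in its box.

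\begin{lemma}\label{lem:stretch}
The graph $H$ satisfies parts (i) and (iii) of \Cref{thm:main}.
\end{lemma}
\begin{proof}
Let $t_0=n^{\psi^2}-1\le1$, $t_1=8(2\Lambda+1)\eps$, and $t=2t_0+4t_1$. Then $t=O(\eps\lambda^4)$. We prove by induction on $|ab|$ that $H$ has an $ab$-path of length at most $(1+t)|ab|$ for all $a,b\in S$. This is trivial for $a=b$.

By \Cref{lem:split}, there is an $ab$-path of demands of total length at most $(1+t_0)|ab|$. Let $oo'$ be one of these demands, of length $L\le2|ab|$. A kept demand covers it, so $H$ has an edge $pp'$ between its two windows. We have
\[
|op|+|pp'|+|p'o'|=L+\chi(p-o)+\chi(p'-p)+\chi(o'-p')\le L+(2\Lambda+1)\tau=(1+t_1)L.
\]
Both $|op|$ and $|p'o'|$ are at most $\eta L<|ab|$. By induction, $H$ has an $oo'$-path of length at most $(1+t_1+2\eta t)L$. Summation over the demands completes the induction step, since
\[
(1+t_0)(1+t_1+2\eta t)\le1+t_0+2t_1+4\eta t\le1+t.
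\]

For (iii), let $G$ be a $(1+\eps)$-spanner. By \Cref{lem:forced,cor:distinct}, $G$ has a distinct edge for each kept demand. For a demand of length $L$, that edge has length at least $(1-2\eta)L$, and the corresponding edge of $H$ has length at most $(1+2\eta)L$.
\end{proof}

\section{Crossing Analysis}\label{sec:crossing}

In this section, candidates and blocking refer to the state after the propagation. Our goal is the following lemma.

\begin{lemma}\label{lem:key}
If the edges of $H$ for two kept demands cross, then one of the two demands blocks an extreme candidate of the other.
\end{lemma}

The \emph{ports} of an end are its candidates and its hub. They lie in its box and in its strip. A \emph{link} of a demand is a segment between ports of its two ends. It makes an angle of at most $\delta$ with the demand. Ports are clear, so for an end with direction $u$ and demand length $L$,
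\begin{equation}\label{eq:clear}
\angle(q-p,u)>\varphi\qquad\text{for every port $p$ and every $q\in S$ with }0<|pq|\le0.98L.
\end{equation}
Let $e$ and $f$ be the two demands, with lengths $L_e,L_f$ and ends $E,E',F,F'$. Let $a,b,c,d$ be the hubs of these ends, in this order, and let $x$ be the crossing point of $ab$ and $cd$. We distinguish two cases according to the angle between $e$ and $f$.

\subsection{Nearly Parallel Demands}

\begin{lemma}\label{lem:parallel}
\Cref{lem:key} holds if the lines through $e$ and $f$ make an angle of at most $\varphi/100$.
\end{lemma}
\begin{proof}
Label the ends so that the directions of $E$ and $F$ differ by at most $\varphi/100$. Any two links of $e$ and $f$ make an angle of at most $\varphi/50$. Let $L=\max\{L_e,L_f\}$.

In the triangle $axd$, the angles at $a$ and $d$ are at most $\varphi/50$. Applying \eqref{eq:clear} at both $a$ and $d$ gives $|ax|+|xd|\ge|ad|>0.98L$. Likewise $|cx|+|xb|>0.98L$. Since $|ab|,|cd|\le1.01L$, the lengths $|ax|$ and $|cx|$ differ by at most $0.03L$, and so do $|bx|$ and $|dx|$. Hence $|ac|,|bd|\le0.04L$, and the first condition for twins holds. As $e$ and $f$ are not twins, the second condition fails. Regard the coordinate $h$ of $e$ as height. After relabeling and reflecting, we may assume that all ports of $E'$ lie strictly below all ports of $F'$.

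Let $p$ and $q$ be distinct points, each a port of $E$ or of $F$. By \eqref{eq:clear}, applied at both points, the line $pq$ makes an angle greater than $\varphi/2$ with $e$. So $p$ is higher than $q$ if and only if $p$ lies above the line through $q$ parallel to any given link, or to $f$. The same is true for the ports of $E'$ and $F'$. Consequently, a link from a port $p$ of $E$ crosses a link from a port $q$ of $F$ if and only if $p$ is higher than $q$.

In particular, $a$ is higher than $c$. If $w$ and $\tilde w$ are the anchors of $E$ and $F$, then the links $aw$ and $c\tilde w$ cross. The triangle inequality yields $|cw|+|a\tilde w|<|aw|+|c\tilde w|$.

Suppose $|cw|<|aw|$. Since $c\in S_E$, the choice of the hub $a$ implies $c\notin\Sigma_E$. So $c$ is lower than all ports of $E$. The lowest candidate of $F$ is not higher than $c$, and hence it is blocked by $e$. Otherwise $|a\tilde w|<|c\tilde w|$, and symmetrically the highest candidate of $E$ is blocked by $f$.
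\end{proof}

\subsection{Transversal Demands}

Assume now that the lines through $e$ and $f$ make an angle greater than $\varphi/100$. Label the ends so that $|ax|\le|xb|$ and $|cx|\le|xd|$. Let $u$ and $v$ be the directions of $E$ and $F$, and let $\mu$ and $\sigma$ be the cosine and sine of the angle between them. Then $\sigma\ge\varphi/101$, so $\delta/\sigma$ is smaller than any prescribed constant. Since $1-|\mu|\ge\sigma^2/2$, we have $|\mu|+\delta\sigma<1$. Put $\mu^+=\mu+\delta\sigma$.

\subparagraph{Oblique Coordinates.}
Write each point as $q=\xi(q)u+\zeta(q)v$. The strips take the form $\Sigma_E=\{\zeta^-\le\zeta\le\zeta^+\}$ and $\Sigma_F=\{\xi^-\le\xi\le\xi^+\}$. The setting is symmetric under exchanging $e$ with $f$ and $\xi$ with $\zeta$. By \eqref{eq:window}, the following statements and their symmetric versions hold:
\begin{itemize}
\item the $\zeta$-coordinates of all ports of $E$ and $E'$ differ by at most $\delta L_e/\sigma$;
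\item ports $p$ of $E$ satisfy $|\xi(p)-\xi(a)|\le0.01L_e$;
\item ports $p'$ of $E'$ satisfy $\xi(p')\ge\xi(a)+0.99L_e$.
\end{itemize}
For $q\in S$, inequality \eqref{eq:front} becomes
\begin{align}
\xi(q-a)&\le\mu\,\zeta(a-q)+\delta\sigma\,|\zeta(a-q)|&&\text{if }q\in\Sigma_E\text{ and }|aq|\le0.98L_e,\label{eq:E}\\
\zeta(q-c)&\le\mu\,\xi(c-q)+\delta\sigma\,|\xi(c-q)|&&\text{if }q\in\Sigma_F\text{ and }|cq|\le0.98L_f.\label{eq:F}
\end{align}
Let $X=\xi(c-a)$ and $Y=\zeta(a-c)$.

\begin{lemma}\label{lem:XY}
We have $0<X\le0.6L_e$ and $0<Y\le0.6L_f$.
\end{lemma}
\begin{proof}
By symmetry, assume $|cx|\le|ax|$. The vectors $x-a$ and $x-c$ deviate from $u$ and $v$ by angles of at most $\delta$. So $X$ differs from $|ax|$, and $Y$ from $|cx|$, by at most $3\delta|ax|/\sigma$. It suffices to show that $|cx|\ge\varphi|ax|/(202\sigma)$, because then both errors are at most $0.01|cx|$.

This is clear if $|cx|\ge|ax|/2$. Otherwise $|ax|/2\le|ac|\le0.8L_e$, and $\angle cax$ is acute. By \eqref{eq:clear}, the distance from $c$ to the line $ab$ is at least $\varphi|ax|/4$. This distance is also at most $2\sigma|cx|$, which gives the required bound.
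\end{proof}

Call a port $p$ of $E$ and a port $q$ of $F$ \emph{converging} if $\xi(p)<\xi(q)$ and $\zeta(q)<\zeta(p)$. This means that the rays from $p$ and $q$ in directions $u$ and $v$ cross. The next lemma passes from rays to links.

\begin{lemma}\label{lem:rays}
Let $p$ and $q$ be converging, and put $t=\xi(q-p)$ and $t'=\zeta(p-q)$. Assume that (I) $\mu\ge\varphi/4$, or (II) $t\le0.7L_e$ and $t'\le0.7L_f$. Then every link $pp'$ of $e$ crosses every link $qq'$ of $f$.
\end{lemma}
\begin{proof}
In case (I) we have $\mu\sigma\ge\varphi/150$, because $\max\{\mu,\sigma\}\ge0.7$.

We first show that the line $pq$ makes an angle greater than $\delta$ with $v$. Otherwise $\sigma t\le\delta|pq|\le\delta(t+t')$, so $t\le2\delta t'/\sigma$ and $\angle(p-q,v)\le\delta$. Then \eqref{eq:clear} gives $t'>0.9L_f$, which is impossible in case (II). In case (I), we have $\zeta(p-a)\ge t'-0.61L_f\ge0.3t'$, so \eqref{eq:E} gives $\xi(p)\le\xi(a)-0.2\mu t'$. Also $\xi(q)\ge\xi(c)-\delta L_f/\sigma\ge\xi(a)-2\delta t'/\sigma$. Combined with $t\le2\delta t'/\sigma$, these inequalities yield $\mu\sigma\le20\delta$, a contradiction.

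Symmetrically, the line $pq$ makes an angle greater than $\delta$ with $u$. Hence the rays from $p$ and $q$ still cross after each is rotated through at most $\delta$. In particular, the ray $\overrightarrow{pp'}$ crosses the ray $\overrightarrow{qq'}$ at a point $y$, and it also crosses the ray from $q$ in direction $v$.

By symmetry, it remains to show that $p'$ is not on the segment $py$. Suppose that it is. Then either $\xi(p')\le\xi(q)$, or $p'$ lies between the two rays from $q$ just mentioned, so that $\angle(p'-q,v)\le\delta$. In both cases, $\sigma\,\xi(p'-q)\le\delta|qp'|$. On the other hand,
\[
\xi(p'-c)\ge0.39L_e,\qquad\xi(q-c)\le\delta L_f/\sigma,\qquad|qp'|,|cp'|\le0.52L_f+1.01L_e,
\]
where the last bound follows by passing through $x$. Hence $L_e=O(\delta L_f/\sigma)$, and so $|qp'|,|cp'|\le0.6L_f$. Now \eqref{eq:clear} excludes $\angle(p'-q,v)\le\delta$, and we conclude that $\xi(p')\le\xi(q)$.

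In case (II), this contradicts $\xi(p'-p)\ge0.98L_e>t$. In case (I), it shows that $p'\in\Sigma_F$, so \eqref{eq:F} gives $\zeta(p'-c)\le-0.3\mu L_e$. But $\zeta(p'-c)\ge Y-\delta L_e/\sigma$, which again contradicts $\mu\sigma\ge\varphi/150$.
\end{proof}

\begin{lemma}\label{lem:transversal}
\Cref{lem:key} holds if the lines through $e$ and $f$ make an angle greater than $\varphi/100$.
\end{lemma}
\begin{proof}
We distinguish two cases.

\subparagraph{Case 1: $\mu\ge\varphi/4$.}
By symmetry, assume $X\ge Y$. Then $|ac|\le\sqrt2X\le0.98L_e$. If $c\in\Sigma_E$, then \eqref{eq:E} gives $X\le\mu^+Y<Y$. Hence $c\notin\Sigma_E$, that is, $\zeta(c)<\zeta^-$.

Let $q$ be the extreme candidate of $F$ with $\xi(q)=\xi^+\ge\xi(c)$. By \eqref{eq:F}, we have $\zeta(q)\le\zeta(c)<\zeta^-$. For every candidate $p$ of $E$, inequality \eqref{eq:E} gives
\[
\xi(p-a)\le\mu^+\max\{0,\zeta(a-p)\}\le\mu^+Y<X,
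\]
so $\xi(p)<\xi(c)\le\xi(q)$. Thus $p$ and $q$ are converging. By \Cref{lem:rays}(I), $e$ blocks $q$.

\subparagraph{Case 2: $\mu<\varphi/4$.}
By symmetry, assume $\zeta^+-\zeta^-\le\xi^+-\xi^-$. Every port $p$ of $E$ with $\xi(p)<\xi(c)$ and $\zeta(p)>\zeta(c)$ satisfies
\begin{equation}\label{eq:W}
\zeta(p-c)>\mu^+\,\xi(c-p).
\end{equation}
Indeed, otherwise $0<\mu^+\le\varphi/3$, so $\angle(c-p,u)<\varphi$ and $|pc|\le0.7L_e$, contradicting \eqref{eq:clear}. Taking $p=a$ gives $Y>\mu^+X$, and symmetrically $X>\mu^+Y$.

If $c\in\Sigma_E$, then $|ac|\le0.7L_e$, and \eqref{eq:E} gives $X\le\mu^+Y$. Hence $\zeta(c)<\zeta^-$, and symmetrically $\xi(a)<\xi^-$.

Let $p$ be a candidate of $E$, and put $P=\zeta(p-c)>0$ and $Q=\xi(p-a)$. Note that $P\le Y+(\xi^+-\xi^-)\le0.61L_f$. We claim that $\xi(p)<\xi^-$. Suppose not. Then $Q>0$. By \eqref{eq:E}, we have $Q\le\zeta^+-\zeta^-\le\xi^+-\xi^-$, so $p\in\Sigma_F$ and $|cp|\le0.7L_f$. Thus both \eqref{eq:E} and \eqref{eq:F} apply to $p$:
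\[
Q\le\mu(Y-P)+\delta\sigma|Y-P|\qquad\text{and}\qquad P\le\mu(X-Q)+\delta\sigma|X-Q|.
\]
If $Q\le X$, then $0<P\le\mu^+(X-Q)$, contradicting \eqref{eq:W}. So $Q>X$. If $P\le Y$, then $X<Q\le\mu^+(Y-P)\le\mu^+Y$, which is false. So $P>Y$. Since $|\mu|+\delta\sigma<1$, the two inequalities now give $Q<P$ and $P<Q$. This contradiction proves the claim.

Let $q$ be the extreme candidate of $F$ with $\xi(q)=\xi^-$. For every candidate $p$ of $E$, we have $\xi(p)<\xi(q)\le\xi(c)$. By \eqref{eq:F} and \eqref{eq:W},
\[
\zeta(q-c)\le\mu^+\,\xi(c-q)\le\max\{0,\mu^+\}\,\xi(c-p)<\zeta(p-c).
\]
So $p$ and $q$ are converging. Moreover, $\xi(q-p)\le X+0.01L_e\le0.7L_e$ and $\zeta(p-q)\le P+0.01L_f\le0.7L_f$. By \Cref{lem:rays}(II), $e$ blocks $q$.
\end{proof}

\Cref{lem:parallel,lem:transversal} together prove \Cref{lem:key}.

\subsection{Bounding the Number of Crossings}

\begin{proof}[Proof of \Cref{thm:main}]
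By \Cref{lem:success}, a negative report is correct. Otherwise the algorithm returns $H$, which satisfies (i) and (iii) by \Cref{lem:stretch}. Charge each crossing to an edge whose demand has an extreme candidate blocked by the other demand, as provided by \Cref{lem:key}. A demand has at most four extreme candidates. Each of them survived the propagation, so it is blocked by at most $k$ demands. Hence every edge is charged at most $4k$ times.
\end{proof}

\begin{proof}[Proof of \Cref{cor:mdt}]
Start with the largest $\eps=2^{-i}$ allowed in \Cref{thm:main}. Run the algorithm with $k=0$, and halve $\eps$ until the first negative report. Every output is noncrossing, so its stretch is at least $1+\eps^*$. Hence there are $O(\log(n/\eps^*))$ runs.

A negative report implies $\eps<\eps^*$. If it occurs in the first run, then $\eps^*\log^4(n/\eps^*)=\Omega(1)$, and we return the Delaunay triangulation. Otherwise the last successful run has $\eps<2\eps^*$, and we complete its output to a triangulation.
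\end{proof}

\section{Outlook}

Our algorithm competes with $k$-planar spanners but returns a gap-planar one. Can the output be made $O(k)$-planar? Can the total number of crossings be approximated with a similar loss in stretch? Propagation with a uniform threshold does not seem to suffice for either question, since it does not limit how many candidates a single demand blocks. It is also open whether the factor $\log^4(n/\eps)$ can be replaced by a constant, or at least made independent of $n$. The dependence on $n$ originates in \Cref{lem:split}.

\begin{thebibliography}{99}
\bibitem{Gap} S.~W. Bae, J.-F. Baffier, J. Chun, P. Eades, K. Eickmeyer, L. Grilli, S.-H. Hong, M. Korman, F. Montecchiani, I. Rutter, and C.~D. T\'oth. Gap-planar graphs. \emph{Theoret. Comput. Sci.}, 745:36--52, 2018.
\bibitem{BKM} S. Bhore, S. Kisfaludi-Bak, L. Milenkovi\'c, C.~D. T\'oth, K. W\k{e}grzycki, and S. Wong. Euclidean noncrossing Steiner spanners of nearly optimal sparsity. arXiv:2602.17801, 2026.
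\bibitem{BS} P. Bose and M. Smid. On plane geometric spanners: A survey and open problems. \emph{Comput. Geom.}, 46(7):818--830, 2013.
\bibitem{EppSurvey} D. Eppstein. Spanning trees and spanners. In \emph{Handbook of Computational Geometry}, pages 425--461. Elsevier, 2000.
\bibitem{EppBeta} D. Eppstein. Beta-skeletons have unbounded dilation. \emph{Comput. Geom.}, 23(1):43--52, 2002.
\bibitem{EG} D. Eppstein and S. Gupta. Crossing patterns in nonplanar road networks. In \emph{Proc. ACM SIGSPATIAL}, 2017.
\bibitem{EK} D. Eppstein and H. Khodabandeh. On the edge crossings of the greedy spanner. In \emph{Proc. SoCG}, 2021.
\bibitem{FKP} S.~P. Fekete, P. Keldenich, and M. Perk. Exact algorithms for minimum dilation triangulation. arXiv:2502.18189, 2025.
\bibitem{KR} D.~G. Kirkpatrick and J.~D. Radke. A framework for computational morphology. In \emph{Computational Geometry}, pages 217--248. North-Holland, 1985.
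\bibitem{LSTTZ} H. Le, S. Solomon, C. Than, C.~D. T\'oth, and T. Zhang. Towards instance-optimal Euclidean spanners. In \emph{Proc. FOCS}, 2024. arXiv:2409.08227.
\bibitem{LT} K. Luu and C.~D. T\'oth. Geometric $(1+\eps)$-spanners with few crossings. arXiv:2607.25040, 2026.
\bibitem{Mac} A.~K. Mackworth. Consistency in networks of relations. \emph{Artificial Intelligence}, 8(1):99--118, 1977.
\bibitem{MCD} G. Mo, K. Cheng, and H. Ding. The stretch factor of planar Delaunay triangulations is nearly determined. arXiv:2609.07979, 2026.
\bibitem{NS} G. Narasimhan and M. Smid. \emph{Geometric Spanner Networks}. Cambridge University Press, 2007.
\bibitem{Wood} D.~R. Wood. Expansion of gap-planar graphs. arXiv:2509.03121, 2025.
\bibitem{Xia} G. Xia. The stretch factor of the Delaunay triangulation is less than 1.998. \emph{SIAM J. Comput.}, 42(4):1620--1659, 2013.
\end{thebibliography}

\end{document}
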